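\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Quasi-Einstein metrics on the two-point blow-up]{Ricci-Hessian equations and quasi-Einstein metrics on the two-point blow-up of $\mathbb{CP}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the blow-up of the complex projective plane at two points, we construct a nontrivial $m$-quasi-Einstein metric for every sufficiently large $m$. This answers an existence question of Hall, of Batat, Hall, Jizany and Murphy, and of Hall and Murphy. The metrics converge to the Wang-Zhu K\"ahler-Ricci soliton as $m\to\infty$. The proof reduces a linearized Ricci-Hessian equation to an eigenvalue problem for functions. Although the soliton is not known explicitly, the relevant eigenvalues can be counted on its moment polygon. We also show that the conformally K\"ahler ansatz previously proposed for this manifold has no nontrivial solutions.
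\end{abstract}

\maketitle

\section{Introduction}

This paper concerns pairs $(g,f)$, consisting of a Riemannian metric and a smooth function on a compact manifold, which solve
\begin{equation}\label{qe}
\Ric+\nabla df-\frac1m\,df\otimes df=\frac12\,g
\end{equation}
for a real number $m>0$. Such a pair is called {\em $m$-quasi-Einstein}, and {\em nontrivial} if $f$ is nonconstant. The formal value $m=\infty$ gives shrinking gradient Ricci solitons. Both conditions are instances of Maschler's {\em Ricci-Hessian equation} \cite{ma1},
\begin{equation}\label{rh}
\alpha\nabla d\tau+\Ric=\gamma\,g,
\end{equation}
the first with $\tau=e^{-f/m}$ and $\alpha=-m/\tau$.

Let $M=\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ be the blow-up of the projective plane at two points. Let $\cG$ be the group generated by the standard two-torus acting on $M$ and the holomorphic involution exchanging the two points. The surface $M$ carries the Einstein metric of Chen, LeBrun and Weber \cite{clw} and the K\"ahler-Ricci soliton of Wang and Zhu \cite{wz}. Whether it carries a nontrivial quasi-Einstein metric was asked in \cite{ha,bhjm,hm2}. We show that it does.

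\begin{Main}\label{main}
There is a number $m_0$ such that, for every real $m\ge m_0$, the manifold $M$ admits a nontrivial $\cG$-invariant $m$-quasi-Einstein pair $(g_m,f_m)$. As $m\to\infty$, these pairs converge smoothly to the Wang-Zhu soliton. If $m\ge m_0$ is an integer and $(B,g_B)$ is an $m$-dimensional Einstein manifold with Einstein constant $1/2$, then $g_m+e^{-2f_m/m}g_B$ is an Einstein metric on $M\times B$.
\end{Main}

The proof also shows that the Wang-Zhu soliton has no nontrivial $\cG$-invariant infinitesimal soliton deformations, K\"ahler or otherwise. It does not provide a value for $m_0$, and existence for small $m$ remains open.

We turn to earlier work. On the one-point blow-up, L\"u, Page and Pope \cite{lpp} found nontrivial quasi-Einstein metrics by solving ordinary differential equations. Their construction was extended to other sphere bundles in \cite{ha,hmp}. The L\"u-Page-Pope metrics are conformally K\"ahler and have Hermitian Ricci tensor; for this class see also \cite{ma2}. Batat, Hall, Jizany and Murphy \cite{bhjm} determined the form that a $\cG$-invariant solution with these two properties would take on $M$. Hall and Murphy \cite{hm2} then gave numerical evidence for the existence of solutions on $M$. Proposition \ref{none} shows that no solution has the form considered in \cite{bhjm}, so the metrics of Theorem \ref{main} are of a different kind.

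Our first step resembles the treatment of \eqref{rh} on K\"ahler manifolds in \cite[Propositions 3.1 and 3.3]{ma1}. There the non-Hermitian part of the equation is disposed of first. The remainder is composed with the complex structure and differentiated, which leaves a condition on functions. We apply a similar procedure to the linearization of \eqref{qe} at $m=\infty$. The Weitzenb\"ock formulas needed for it go back, for Einstein metrics, to Koiso \cite{ko}; for solitons compare \cite{hm1}. The outcome is that the soliton is nondegenerate unless $1$ is an eigenvalue of its drift Laplacian {\em with the drift reversed}.

The main difficulty is to exclude this eigenvalue for a metric given by no formula. We write the metric in terms of an Airy stress function on the moment polygon, and bound this function by the maximum principle. This replaces the eigenvalue problem by an explicit quadratic form. The divergence identity on which this step rests is the Stein kernel property of moment maps (see Fathi \cite{fa}). Related two-dimensional devices appear in Donaldson's work on Abreu's equation \cite{do}.

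Conformal changes and the linearization of \eqref{qe} are treated in \S\ref{s2}. The K\"ahler condition enters in \S\ref{s3}, where the soliton is also described. The explicit quadratic form is obtained in \S\ref{s4}, and is analyzed by means of ordinary differential equations in \S\ref{s5}. In \S\ref{s6} we prove Theorem \ref{detail} and deduce Theorem \ref{main}. Throughout, $\Delta=\tr\nabla d$ and the dimension is four.

\section{Ricci-Hessian equations, duality and quasi-Einstein metrics}\label{s2}

\subsection{Conformal changes and duality}
Let $\widehat g=g/\tau^2$, and let $\equiv$ denote equality modulo multiples of $g$. For any function $w$ one has \cite[\S2.1]{ma1}
$$\widehat{\Ric}\equiv\Ric+2\tau^{-1}\nabla d\tau,\qquad
\widehat\nabla dw\equiv\tau^{-1}\big(\nabla d(\tau w)-w\nabla d\tau\big).$$
Hence, if $(\widehat g,f)$ is $m$-quasi-Einstein and $\varsigma=\tau e^{-f/m}$, then
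\begin{equation}\label{conf}
\Ric+(m+2)\,\tau^{-1}\nabla d\tau-m\,\varsigma^{-1}\nabla d\varsigma\equiv0 .
\end{equation}

A pair $(g,f)$ determines two operators on functions,
$$\Delta^{\pm}\psi=\Delta\psi\pm g(\nabla f,\nabla\psi).$$
The operator $\Delta^-$ is the usual drift Laplacian, and we also apply it to tensors. Up to positive factors, $\Delta^\pm$ are the Laplacians of the metrics $e^{\pm f}g$. The pairs $(e^{\pm f}g,e^{\pm f})$ are exchanged by the duality $(g,\tau)\mapsto(g/\tau^2,1/\tau)$ of \cite{ma1}, so we call $\Delta^+$ the {\em dual Laplacian}. It is self-adjoint for the weight $e^f$.

\subsection{The linearized equation}
For $\ep\in\mathbb R$ put
$$\cE=\Ric+\nabla df-\ep\,df\otimes df-\frac g2,\qquad
\cK=\Delta^-f+\frac{e^{2\ep f}-1}{2\ep},$$
where the last fraction means $f$ when $\ep=0$. The equation $\cK=0$ is a normalization of the first integral of Kim and Kim \cite{kk}. With $\dv_f=\dv-\imath_{\nabla f}$, the contracted Bianchi identity gives, for every pair,
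\begin{equation}\label{bianchi}
\dv_f\cE-\tfrac12\,d(\tr\cE+\cK)+\ep\,\cK\,df=0 .
\end{equation}

Suppose that $\cE=0$ and $\cK=0$ with $\ep=0$. Let $Lh=\Delta^-h+2\Rm(h)$, where $\Rm(g)=\Ric$. For a variation $(h,\phi)$ of $(g,f)$, put $\zeta=\phi-\frac12\tr h$. The standard variation formulas (see \cite{cz}) give
$$\cE'=-\tfrac12Lh+\operatorname{sym}\nabla(\dv_fh)+\nabla d\zeta.$$
Since $\cE'=0$ for variations by diffeomorphisms, $L$ maps Lie derivatives of $g$ to Lie derivatives of $g$. It is self-adjoint for the weight $e^{-f}$, so it commutes with the orthogonal projection $\Pi$ onto $\ker\dv_f$.

If $\dv_fh=0$, then
$\cK'=\Delta^-\phi+\phi-\langle h,\nabla df\rangle-\langle d\zeta,df\rangle$. In that case,
\begin{equation}\label{lin}
\Pi\,\cE'=-\tfrac12Lh,\qquad(\tr\cE+\cK)'=2\Delta^-\zeta+\zeta .
\end{equation}

\section{Ricci-Hessian equations on K\"ahler surfaces}\label{s3}

\subsection{Reduction to the dual Laplacian}

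\begin{Proposition}\label{reduce}
Let $(g,f)$ be a $\cG$-invariant K\"ahler-Ricci soliton on $M$, with $\Ric+\nabla df=g/2$. Suppose that $\Delta^+\psi=-\psi$ has no nonzero $\cG$-invariant solution. Then every $\cG$-invariant symmetric tensor $h$ with $\dv_fh=0$ and $Lh=0$ vanishes.
\end{Proposition}

\begin{proof}
The operator $L$ preserves the splitting into Hermitian and skew-Hermitian tensors. Regard the skew-Hermitian part of $h$ as a $(0,1)$-form $A=(h_{\bar i\bar j})$ with values in $T^{1,0}M$. We have $\mathcal L_{J\nabla f}A=0$. Together with the Ricci identity and the soliton equation, this gives, in a unitary frame,
$$(\nabla_k-f_k)\nabla_{\bar k}A-(\nabla_{\bar k}-f_{\bar k})\nabla_kA=A .$$
The sum of the two operators on the left is $\Delta^-$. If $\Box$ is the Dolbeault Laplacian for the weight $e^{-f}$, a second use of the Ricci identity yields
$$\Box A=-(\nabla_k-f_k)\nabla_{\bar k}A+\tfrac12A-\Rm(A)=-\tfrac12LA=0 .$$
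As $H^1(M,T^{1,0}M)=0$, it follows that $A=0$.

Thus $h$ is Hermitian, and composing it with $J$ gives a real $(1,1)$-form $\eta$. Let $\delta_f=d^*+\imath_{\nabla f}$, and put
$$\mathcal D=d\delta_f+\delta_fd=dd^*+d^*d+\mathcal L_{\nabla f}.$$
The Hodge Laplacian of $\eta$ corresponds to the Lichnerowicz Laplacian of $h$, so $\mathcal D\eta$ corresponds to $-Lh+h$. Our assumptions therefore read $\delta_f\eta=0$ and $\mathcal D\eta=\delta_fd\eta=\eta$.

Since $\nabla f$ is holomorphic, $\mathcal D$ commutes with $\partial$ and $\bar\partial$. Write $i\partial\bar\partial\eta=e^f\psi\,dV$. As $\mathcal D(e^f\psi\,dV)=-e^f\Delta^+\psi\,dV$, we get $\Delta^+\psi=-\psi$, and so $\psi=0$. By the $\partial\bar\partial$-lemma, $\partial\eta=\bar\partial\partial\beta$ for a $(1,0)$-form $\beta$. Then $\eta$ is the $(1,1)$-part of the closed form $\eta'=\eta-\partial\beta-\overline{\partial\beta}$. In the weighted inner product,
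$\|\eta\|^2=(\eta,\eta')=(\delta_fd\eta,\eta')=0$.
\end{proof}

\subsection{The Wang-Zhu soliton}\label{wzs}
The anticanonical polygon of $M$ is
$$P=\{x\in\mathbb R^2:\ |x_1|\le1,\ |x_2|\le1,\ t\le1\},\qquad t=x_1+x_2 .$$
The function $t$ pushes Lebesgue measure forward to $(2-|t|)\,dt$ on $[-2,1]$. Let $c$ be the unique number with $\int_Pte^{ct}dx=0$, and put $f=-ct$. The integral is increasing in $c$, and its power series shows that
\begin{equation}\label{c}
0.434<c<0.435 .
\end{equation}

By \cite{wz} (see also \cite{bb}), there is a smooth convex function $\Phi(\xi)$ on $\mathbb R^2$, unique up to translation, whose gradient is a diffeomorphism onto the interior of $P$, and which satisfies
$$\det\nabla^2\Phi=e^{f(\nabla\Phi)-\Phi}.$$
Regard $H=\nabla^2\Phi$ as a function of $x=\nabla\Phi$. In action-angle coordinates, the metric with blocks $H^{-1}$ and $H$ extends to a K\"ahler metric $g$ on $M$, with $\Ric+\nabla df=g/2$. Placing the minimum of $\Phi$ at the origin makes $g$ invariant under $\cG$.

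As on any toric K\"ahler manifold, the torus-invariant smooth functions are the smooth functions on $P$. The matrix $H$ is smooth on $P$, and along each edge it annihilates the normal to that edge. From now until \S\ref{s6}, for a function on $P$ the symbols $\nabla$ and $\nabla^2$ denote Euclidean derivatives in $x$, while $\nabla d$ remains the Riemannian Hessian.

Put $S=e^{-f}H$ and $G=e^{-f}\det H=e^{-\Phi}$, and let $\cof$ denote the cofactor matrix. Since $\sum_j\partial H_{ij}/\partial x_j=\partial\log\det H/\partial\xi_i$, we have
\begin{equation}\label{stein}
\sum_j\partial_jS_{ij}=-e^{-f}x_i,\qquad\nabla G=-(\cof S)\,x .
\end{equation}
Consequently $\Delta^-x_i=-x_i$, so that $\cK=0$, and
\begin{equation}\label{plus}
\Delta^+\psi=\tr(H\nabla^2\psi)+2H(df,d\psi)-x\cdot\nabla\psi .
\end{equation}

\subsection{The conformally K\"ahler ansatz}
The next result is not needed for Theorem \ref{main}. It explains why we have to deform the soliton through general Riemannian metrics. The role of the expression $\alpha''+\alpha\alpha'$ in dimension four was found by Derdzinski and Piccione \cite{dp}.

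\begin{Proposition}\label{none}
There is no nontrivial $\cG$-invariant quasi-Einstein pair on the complex surface $M$ whose metric is conformally K\"ahler and has Hermitian Ricci tensor.
\end{Proposition}

\begin{proof}
Write such a metric as $g/\tau^2$, with $g$ K\"ahler and $\cG$-invariant, and let $t$ be the sum of the moment coordinates of $g$. The assumption on the Ricci tensor makes $\tau$ a Killing potential, and by \eqref{conf} so is $\varsigma$. Both are thus affine in $t$, and they are not proportional. Now \eqref{conf} becomes $\alpha\nabla dt+\Ric=\gamma g$, where the rational function $\alpha(t)$ has a simple pole with residue $m+2$ or $-m$. The residue is not $2$, so $\alpha''+\alpha\alpha'$ is not identically zero.

Let $Q=g(dt,dt)$ and $Y=\Delta t$. The Ricci tensor applied to the gradient of $t$ is $-dY/2$. Evaluating the equation on this gradient, and applying $2\dv-d\tr$ to it, we get
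$$d(\alpha Q-Y)=(2\gamma+\alpha'Q)\,dt,\qquad
d(2\gamma+\alpha'Q)=(\alpha'Y+\alpha''Q)\,dt .$$
Hence $\alpha Q-Y$ and $\alpha'Y+\alpha''Q$ are functions of $t$. So is $(\alpha''+\alpha\alpha')Q$, and therefore so is $Q$. But $Q$ vanishes at the vertices of the moment pentagon and is positive inside it, and some level line of $t$ meets both a vertex and the interior.
\end{proof}

\section{An associated quadratic form}\label{s4}

In this section and the next, $(g,f)$ is the soliton of \S\ref{wzs}. Let $\cV$ be the span of the $\cG$-invariant eigenfunctions of $-\Delta^+$ with eigenvalues in $[0,1]$. We will find two eigenvalues below $1$, and then show that $\dim\cV\le2$.

\subsection{The first two eigenvalues}

\begin{Lemma}\label{first}
On $\cG$-invariant functions, $-\Delta^+$ has an eigenvalue in $(0,1)$.
\end{Lemma}

\begin{proof}
Let $I_j=\int_Pt^je^fdx$. By \eqref{c},
$$3.97<I_0<3.98,\qquad0<-I_1<1.59,\qquad I_2>2.58 .$$
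Integrating $\Delta^+t=-t-2cH(dt,dt)$ against $e^f$ gives
$$\int_PH(dt,dt)\,e^fdx=-\frac{I_1}{2c}<1.84<1.94<I_2-\frac{I_1^2}{I_0}.$$
So the function $t-I_1/I_0$, which has mean zero, has Rayleigh quotient less than $1$.
\end{proof}

\subsection{The stress function}
Let $s(x)$ be the gauge of $P$, the positively homogeneous function of degree one which equals $1$ on $\partial P$. Define
$$\chi(x)=\int_1^{1/s(x)}G(\lambda x)\,\frac{d\lambda}{\lambda^2},\qquad
\varrho(x)=\int_1^{1/s(x)}e^{-f(\lambda x)}\lambda^2\,d\lambda .$$

\begin{Lemma}\label{airy}
We have $\chi-x\cdot\nabla\chi=G$ and $0\le\chi\le(1-s)G$, and almost everywhere
\begin{equation}\label{S}
S=\cof\nabla^2\chi+\varrho\;x\otimes x .
\end{equation}
The extension of $\chi$ by zero is Lipschitz and lies in $W^{2,1}(\mathbb R^2)$.
\end{Lemma}

\begin{proof}
The first identity follows by differentiating along rays. By \eqref{stein}, $G$ decreases along rays, which gives the bound. As $G$ vanishes on $\partial P$,
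$$\nabla\chi(x)=\int_1^{1/s}\nabla G(\lambda x)\,\lambda^{-1}d\lambda .$$
This is continuous off the origin and vanishes on $\partial P$. It is bounded, because $\nabla G(0)=0$.

On the cone over each edge, $\chi$ is smooth away from the origin, and $(\nabla^2\chi)x=-\nabla G=(\cof S)x$. Hence $S-\cof\nabla^2\chi=\tilde\varrho\;x\otimes x$ for some function $\tilde\varrho$. Taking divergences gives $x\cdot\nabla\tilde\varrho+3\tilde\varrho=-e^{-f}$. On the edge, both $S$ and $\cof\nabla^2\chi$ annihilate the normal, so $\tilde\varrho=0$ there. Thus $\tilde\varrho=\varrho$. Finally, \eqref{S} shows that $\nabla^2\chi=O(1/|x|)$, and the last claim follows.
\end{proof}

\subsection{A lower barrier}\label{barrier}
Consider the following curve in the half $x_1\ge x_2$ of $P$. It runs from $(\frac12,\frac12)$ to $(\frac12,-1)$ along the ellipse $x_1^2+x_1x_2+x_2^2=\frac34$. It then follows the edge of $P$ to $(-\frac12,-1)$, and the ellipse $x_1^2-x_1x_2+x_2^2=\frac34$ from there to the diagonal. With its mirror image, it forms a convex $C^{1,1}$ curve inscribed in $P$.

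Parametrize it as $\Gamma(\theta)$, with $|\det(\Gamma,\Gamma')|=1$. Then $\Gamma''=-q\Gamma$, where $q=4/3$ on the ellipses and $q=0$ on the edge. We use the coordinates $x=r\Gamma(\theta)$, in which $dx=r\,dr\,d\theta$ and $P$ is given by $r\le R(\theta)$. Put
$$k=c\,t(\Gamma),\qquad K=kR,\qquad\text{so that}\quad s=r/R,\quad f=-kr=-Ks .$$

Let $0=\theta_0<\dots<\theta_7$ be the parameters at which $R\Gamma$ equals
$$(\tfrac12,\tfrac12),\ (1,0),\ (1,-\tfrac12),\ (1,-1),\ (\tfrac12,-1),\ (0,-1),\ (-\tfrac12,-1),\ (-1,-1).$$
We call $[\theta_{j-1},\theta_j]$ the $j$th {\em piece}. On it, $K\ge(3-j)c/2$; in particular $k,K>-0.87$ everywhere. Pieces $5$ and $6$ have length $1/2$, and there $R=1$. The other five are elliptic arcs of length $\pi\sqrt3/12$. On each of these $R=\sec\beta$, where $\beta\in[0,\pi/6]$ and $|d\theta|=\frac{\sqrt3}2|d\beta|$.

Define $F(r)=\frac1{40}(1-r)^3(1+r)$ for $r\le1$, and $F=0$ for $r\ge1$. For $r\le1$,
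$$F'=-\frac{(1-r)^2(1+2r)}{20},\qquad rF''=\frac{\omega(r)}{40},\qquad\omega(r)=12r^2(1-r),$$
and $\omega$ is a probability density. Let $\chi_0=F(r)$, and let $S_0$ be the right side of \eqref{S} with $\chi_0$ in place of $\chi$. In the basis $\Gamma,\Gamma'$ the Hessian of $\chi_0$ is diagonal, with entries $F''$ and $qF'/r$. Therefore
\begin{equation}\label{S0}
S_0=\frac Nr\,\Gamma\otimes\Gamma+F''\,\Gamma'\otimes\Gamma',\qquad
N=R^3\mu_K(s)+qF'(r),
\end{equation}
where $\mu_K(s)=\int_s^1\lambda^2e^{K\lambda}d\lambda$.

For $K_0=-0.87$, the chord of $e^{K_0s}$ over $[0,1]$ and its tangent at $3/4$ give
\begin{equation}\label{exp}
e^{K_0s}\le1-0.58s,\qquad
\frac{\mu_{K_0}(s)}{1-s}\ge0.173(1+s+s^2)-0.113s^3 .
\end{equation}

\begin{Lemma}\label{comp}
We have $N\ge0$ and $\chi\ge\chi_0$.
\end{Lemma}

\begin{proof}
We claim that, for $r<1$,
\begin{equation}\label{sub}
N\ge\mu_k(r)-\frac{(1-r)^2(1+2r)}{15}\ge\frac{e^{kr}(1-r)(1+2r+3r^2)}{12}.
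\end{equation}
The first inequality holds since $R\ge1$. The middle expression multiplied by $e^{-kr}$ increases with $k$, so it suffices to prove the second for $k=K_0$. By \eqref{exp}, the difference of its two sides is then at least
$$(1-r)(0.023-0.012r+0.153r^2+0.032r^3)>0 .$$

Put $G_0=F-rF'$, which equals $\frac1{40}(1-r)^2(1+2r+3r^2)$ for $r\le1$. By \eqref{sub}, $S_0\ge0$ and $\det S_0\ge e^{-f}G_0$ on $P$, while $\det S=e^{-f}G$.

Suppose that $v=\chi_0-\chi$ has a positive maximum. It is attained at an interior point. Near that point $G_0-G=v-x\cdot\nabla v>0$; this is true also if the point is the origin, as $\nabla v$ is bounded. The inequality of arithmetic and geometric means then gives $\tr(S^{-1}S_0)>2$. This means that $\tr(S\nabla^2v)>0$ almost everywhere near the point. Since $v$ is Lipschitz and of class $W^{2,1}$, this contradicts the strong maximum principle for weak subsolutions.
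\end{proof}

\subsection{Elimination of the metric}
Put $\ell=(1-s)(1-s/2)$, and define the explicit quadratic form
$$\cQ(\psi)=\int_P\Big[e^{2f}S_0(d\psi,d\psi)-e^f\psi^2-\ell\,e^f(x\cdot\nabla\psi-\psi)^2\Big]dx .$$

\begin{Proposition}\label{neg}
$\cQ(\psi)\le0$ for every $\psi\in\cV$.
\end{Proposition}

\begin{proof}
Let $U=\Delta^+\psi+\psi$ and $T=x\cdot\nabla\psi-\psi$. Expanding in eigenfunctions, and using $(1-\lambda)^2\le1-\lambda$ for $\lambda\in[0,1]$, we get
\begin{equation}\label{spec}
\int_P\big[e^{2f}S(d\psi,d\psi)-e^f\psi^2+e^fU^2\big]dx\le0 .
\end{equation}

Let $X=e^f(\partial_2\psi,-\partial_1\psi)$ and $C=\nabla^2\psi+df\otimes d\psi+d\psi\otimes df$. As $f$ is linear, direct differentiation gives
$$\sum_{i,j}\partial_i\partial_j(X_iX_j)
=2e^{2f}\big[(\partial_1f\,\partial_2\psi-\partial_2f\,\partial_1\psi)^2-\det C\big].$$
By \eqref{plus}, $\tr(HC)=T+U$. The matrix $HC$ has real eigenvalues, so $4\det H\det C\le(T+U)^2$. Lemmas \ref{airy} and \ref{comp} give $0\le\chi-\chi_0\le(1-s)e^{-f}\det H$. Integrating by parts twice, we obtain
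\begin{align*}
\int_Pe^{2f}(S-S_0)(d\psi,d\psi)\,dx
&=\int_P(\chi-\chi_0)\sum_{i,j}\partial_i\partial_j(X_iX_j)\,dx\\
&\ge-\int_P\frac{1-s}2\,e^f(T+U)^2dx .
\end{align*}
The claim now follows from \eqref{spec}, because
$$U^2-\frac{1-s}2(T+U)^2\ge-\frac{1-s}{1+s}\,T^2\ge-\ell\,T^2 .\qedhere$$
\end{proof}

\section{Associated differential equations}\label{s5}

We now bound $\cQ$ from below, first along each ray and then in the variable $\theta$. Throughout, $\psi$ is a smooth function on $P$, symmetric in $x_1,x_2$, and $u=1-s$.

\subsection{Polar form}
Write
$$\psi=a+re^{kr}p(r,\theta),\qquad a=\psi(0),\qquad
\bar p(\theta)=\int_0^1\omega\,p\,dr .$$

\begin{Lemma}\label{polar}
We have $\frac12\cQ(\psi)\ge\int_0^{\theta_7}(I-2a\Lambda)\,d\theta-2.5\,a^2$, where
\begin{align*}
I&=\frac1{40}\int_0^1\omega\,(p_\theta^2-qp^2)\,dr
+\int_0^R(N-\ell r^3e^{kr})\,r^2p_r^2\,dr+R^4\!\int_0^1Vp^2ds,\\
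V&=Ke^{Ks}s^4(6-9s+\tfrac72s^2)+K^2s^2N/R^3,\\
\Lambda&=R^3\int_0^1\big[(s^2-K\ell s^3)\,p-\ell s^3p_s\big]ds .
\end{align*}
\end{Lemma}

\begin{proof}
By \eqref{S0}, the integrand of $\cQ$ with respect to $dr\,d\theta$ is
\begin{multline*}
N\big(rp_r+(1+kr)p\big)^2+rF''(p_\theta+k'rp)^2-r^3e^{kr}p^2-\ell r^5e^{kr}(p_r+kp)^2\\
-2a\big[r^2p-\ell r^3(p_r+kp)\big]-a^2(1+\ell)\,re^{-kr}.
\end{multline*}
Integrate the terms in $pp_r$ and $pp_\theta$ by parts, using $N_r=qF''-r^2e^{kr}$ and $k''=-qk$. There are no boundary terms, since $N=\ell=0$ at $r=R$ and $k'=0$ at $\theta_0,\theta_7$. The coefficient of $p^2$ becomes
$$ke^{kr}\big(r^4+(\ell r^5)_r\big)+k^2r^2N-qrF''+k'^2r^3F'',$$
and we discard its last term.

The coefficient of $-a^2$ is $\frac12\int_P(1+\ell)e^fdx$. Expand $e^f$ in powers of $-t$. Each $\int_P(-t)^jdx$ is positive, and the factor $1+\ell$ multiplies it by $(j+2)\int_0^1s^{j+1}(1+\ell)\,ds\le5/4$. So the coefficient is at most $\frac58I_0<2.5$.
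\end{proof}

\subsection{Estimates along a ray}
Put
$$\Sigma_K=3+7.5\,(e^{\min(K,0)}-e^{K_0}),\qquad w_-(s)=\tfrac{20}9s^3(1+4u).$$
The function $w_-$ is a probability density on $[0,1]$.

\begin{Lemma}\label{elem}
For $K\ge K_0$ and $s\in[0,1]$,
\begin{equation}\label{stiff}
\mu_K-\ell s^3e^{Ks}-\frac{u^2(2+6.4s)}{30}-us^2(0.169-0.121s)\ge\frac{\Sigma_K}{30}\,u .
\end{equation}
On rays with $K\le0$, we also have $V\ge0.225\,Ke^Kw_-$.
\end{Lemma}

\begin{proof}
For $K=K_0$, by \eqref{exp}, the difference of the two sides of \eqref{stiff} is at least $u$ times
$$0.006+0.026s+0.217s^2-0.992s^3+1.08s^4-0.29s^5 .$$
Divide this polynomial by $(s-0.69)^2$. On $[0,1]$, the quotient exceeds $0.009+0.08s+0.67s^2-0.29s^3$ and the remainder exceeds $0.0014-0.001s$. Both are positive.

The $K$-derivative of the left side of \eqref{stiff} is $\int_s^1\lambda^3e^{K\lambda}d\lambda-\ell s^4e^{Ks}$. It is nonnegative for $K\ge0$. For $K_0\le K\le0$ we have $se^{Ks}\le e^K$, so it is at least
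$$\tfrac14e^Ku\,(1+s+s^2-3s^3+2s^4)\ge\tfrac14e^Ku .$$
This proves \eqref{stiff}.

Now let $K\le0$. Since $\mu_K\ge e^K(1-s^3)/3$ and $e^{-K}/15<0.16$,
$$N/R^3\ge e^Ku\big[\tfrac13(1+s+s^2)-0.16\,u(1+2s)\big]\ge0.84\,e^Kus .$$
The bound on $V$ therefore follows from
$$e^{|K|u}(1+3u+3u^2-7u^3)\le1+(4+1.68|K|)\,u .$$
By convexity in $|K|$, it suffices to check this for $K=0$, where it is clear, and for $K=K_0$. In the latter case use $e^{-0.87u}\ge1-0.87u+0.378u^2-0.11u^3$. The inequality reduces to the positivity of $1.59-7.38u+8.95u^2-0.61u^3$. The minimum of this cubic on $[0,1]$ is attained near $u=0.431$ and exceeds $0.02$.
\end{proof}

On each ray, define $D\ge0$ by $D^2=\frac{R^4}{30}\int_0^1s^2u\,p_s^2\,ds$.

\begin{Lemma}\label{ray}
On each ray there is a number $\hat p$ such that
$$I\ge\tfrac1{40}(\bar p'^2-q\bar p^2)+\Sigma_KD^2+R^4W_K\,\hat p^2,\qquad
|\hat p-\bar p|\le(4R+d_KR^{-2})\,D,$$
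where
$$(W_K,d_K)=\begin{cases}(0.2\,Ke^{3K/4},\ 1),&K\ge0,\\(0.225\,Ke^K,\ -1.25),&K<0.\end{cases}$$
Moreover, $|\Lambda-\frac13R^3(1-K/10)\,\bar p|\le e_1D$, with $e_1=R(1.45R^3-1.04)$.
\end{Lemma}

\begin{proof}
Let $w$ be a probability density on $[0,1]$ with mean $\bar s$. The variance of a function $p$ with respect to $w$ is at most $\int T_wp_s^2\,ds$, where $T_w(s)=\int_0^s(\bar s-\lambda)w(\lambda)\,d\lambda$. This well-known bound (see \cite{kl}) follows by applying the Cauchy-Schwarz inequality to $p(s)-p(s')$. One computes
$$T_\omega=2.4\,r^3(1-r)^2,\qquad T_{w_-}=\tfrac{20}{243}\,s^4u\,(25-18s).$$

We have $\int\omega p_\theta^2\,dr\ge\bar p'^2$. Replacing $\int\omega p^2dr$ by $\bar p^2$, and deleting $qF'$ from the coefficient of $p_r^2$, increases $I$ by at most
$$\frac1{30}\int_0^1r^2(1-r)^2(2+6.4r)\,p_r^2\,dr\le\frac{R^4}{30}\int_0^1s^2u^2(2+6.4s)\,p_s^2\,ds .$$

If $K<0$, let $\hat p=\int w_-p\,ds$. As $|W_K|<0.0821$, Lemma \ref{elem} gives
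$$\int_0^1Vp^2ds\ge W_K\hat p^2-\int_0^1s^4u\,(0.169-0.121s)\,p_s^2\,ds .$$
If $K\ge0$, let $\hat p$ be the mean of $p$ for the probability density $w_+$ proportional to $e^{Ks}s^4(6-9s+\frac72s^2)$. For $K=0$ this weight has mass $1/5$ and mean greater than $3/4$. Jensen's inequality and $N\ge0$ therefore give $\int Vp^2ds\ge W_K\hat p^2$. In both cases the bound on $I$ follows from \eqref{stiff}.

For the other two bounds, put $\|\varphi\|^2=30\int_0^1s^4u\,\varphi^2ds$. Then $\|1\|=1$, $\|s\|^2=15/28$, $\|u\|^2=3/28$, and
\begin{equation}\label{cs}
\Big|\int_0^1s^3u\,\varphi\,p_s\,ds\Big|\le\|\varphi\|\,R^{-2}D .
\end{equation}
In the variable $s$, the distribution function of $\omega\,dr$ is $4s^3-3s^4+s^3u\varphi_R$, where
$$0\le s^3u\,\varphi_R=\int_s^{\min(Rs,1)}\omega\,dr\le4(R^3-1)\,s^3u .$$
Integration by parts gives $\hat p-\bar p=\int s^3u\,(\varphi+\varphi_R)\,p_s\,ds$. Here $s^3u\varphi$ is $4s^3-3s^4$ minus the distribution function of $w_\pm$.

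For $w_-$ we get $\varphi=4-16s/9$, and $\|\varphi\|<2.75$. The distribution function of $w_+$ is at least $s^5$, because $w_+/s^4$ is decreasing. It is at most $s^5(1+5\ell)$, its value for $K=0$. Hence $|\varphi|\le5$ in this case. Now \eqref{cs} gives the bound on $\hat p-\bar p$.

Similarly, as $\int_0^1\ell s^3ds=1/30$, the quantity $R^{-3}\Lambda-\frac13(1-K/10)\,\bar p$ equals the integral in \eqref{cs} with
$$\varphi=\frac s2-\frac{Ku(4-2.5s)}{30}+\frac{1-K/10}3\,\varphi_R .$$
This function has norm at most $0.41+1.45(R^3-1)$.
\end{proof}

\subsection{Reduction to one variable}
Define step functions of $\theta$ by the following table, and put $e_0=\frac13R^3(1-K/10)-b$.
$$
\begin{array}{c|ccccccc}
\text{piece}&1&2&3&4&5&6&7\\ \hline
\Sigma&7.3&7.3&7.3&5.8&4.7&3.7&3\\
W&0.12&0.051&0&-0.04&-0.0634&-0.0765&-0.146\\
\nu&29&29&29&13.6&7.6&7.6&13.6\\ \hline
b&0.39&0.39&0.39&0.39&0.35&0.35&0.39\\
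\sigma&2.3&2.3&7&1.3&0.4&0.4&0.3\\
\kappa&0.012&0.012&0.008&0.006&0.001&0.002&0.03\\
n&-1&0.25&1.7&3.4&2.9&3.8&25
\end{array}
$$
The first three rows satisfy
\begin{equation}\label{rows}
\Sigma\le\Sigma_K,\qquad W\le R^4W_K,\qquad(4R+d_KR^{-2})^2\le\nu .
\end{equation}
These follow from \eqref{c} and the ranges of $K$ and $R$ in \S\ref{barrier}, by monotonicity, except for the bound on $W$ on piece $4$. There $K=-\frac c2(1-\sqrt3\tan\beta)$, so that
$$R^4|K|e^K\le\tfrac c2\,e^{-c/2}\exp(2\tan^2\beta-1.35\tan\beta)\le\tfrac c2\,e^{-c/2}<0.175 .$$

\begin{Proposition}\label{one}
There is a constant $\delta>0$ such that
$$\tfrac12\cQ(\psi)\ge\int_0^{\theta_7}\Big[\tfrac1{40}(\bar p'^2-n\bar p^2)-2ab\,\bar p+\delta\bar p^2\Big]d\theta-5.5\,a^2 .$$
\end{Proposition}

\begin{proof}
By Lemma \ref{ray},
$$-2a\Lambda\ge-2ab\,\bar p-\kappa\bar p^2-\sigma D^2-\Big(\frac{e_0^2}\kappa+\frac{e_1^2}\sigma\Big)a^2 .$$
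By \eqref{rows}, $D^2\ge(\hat p-\bar p)^2/\nu$, and the table gives $\Sigma-\sigma+W\nu>0$. Minimizing over $\hat p$, we find
$$(\Sigma-\sigma)D^2+W\hat p^2\ge W^*\bar p^2,\qquad W^*=\frac{W(\Sigma-\sigma)}{\Sigma-\sigma+W\nu}.$$
On the seven pieces, $q+40(\kappa-W^*)$ equals, to three decimals,
$$-1.017,\quad0.239,\quad1.653,\quad3.393,\quad2.896,\quad3.794,\quad24.605 .$$
Each value is strictly less than the corresponding $n$.

It remains to bound the coefficient of $a^2$. To five decimals, $\int_0^{\pi/6}\sec^i\beta\,d\beta$ equals
$$0.57735,\quad0.60799,\quad0.67821,\quad0.71848,\quad0.81135$$
for $i=2,3,5,6,8$. On an elliptic piece this gives $\int e_1^2\,d\theta<0.25$. It also shows that $R^3/3-0.39$ and $R^3$ have $L^2$ norms less than $0.035$ and $0.79$. By the triangle inequality, $\int e_0^2\,d\theta<0.0022$ on each of the first four pieces, and $\int e_0^2\,d\theta<0.0034$ on the last. On each of pieces $5$ and $6$ we have $\int e_1^2\,d\theta<0.085$ and $\int e_0^2\,d\theta<0.00005$. Summing,
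$$\int_0^{\theta_7}\Big(\frac{e_0^2}\kappa+\frac{e_1^2}\sigma\Big)d\theta<1.20+1.71<3 .$$
The claim follows from Lemmas \ref{polar} and \ref{ray}.
\end{proof}

\subsection{Solutions of the equations}
Let $z$ and $y$ be the $C^1$ solutions of
\begin{align*}
z''+nz&=0,&z(0)&=1,\quad z'(0)=0,\\
y''+ny&=40\,b,&y'(0)&=y'(\theta_7)=0 .
\end{align*}
The coefficients are constant on each piece, so both are elementary functions there. Their rounded values at the division points are as follows. The second problem has a unique solution because $z'(\theta_7)\neq0$.
{\small
$$
\begin{array}{c|rrrrrrrr}
&\theta_0&\theta_1&\theta_2&\theta_3&\theta_4&\theta_5&\theta_6&\theta_7\\ \hline
z&1&1.105&1.287&1.211&0.547&-0.567&-1.203&0.732\\
z'&0&0.469&0.333&-0.659&-2.099&-2.083&-0.255&4.776\\
y&-2.23&-0.83&3.61&10.20&14.40&12.19&3.92&-4.52\\
y'&0&6.27&13.22&15.02&2.39&-10.69&-19.72&0
\end{array}
$$}

Each piece on which $n>0$ is shorter than $\pi/\sqrt n$, so $z$ has at most one zero on any piece. Hence $z$ has exactly two zeros. Integrating the equation for $y$ over each piece gives $\int_0^{\theta_7}by\,d\theta\approx7.06$. We will only use
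\begin{equation}\label{by}
\int_0^{\theta_7}b\,y\,d\theta>6.5 .
\end{equation}

\begin{Proposition}\label{gap}
We have $\dim\cV=2$, and $\Delta^+\psi=-\psi$ has no nonzero $\cG$-invariant solution.
\end{Proposition}

\begin{proof}
If $\dim\cV\ge3$, there is a nonzero $\psi\in\cV$ for which $v=\bar p+ay$ vanishes at both zeros of $z$. Then
$$\int_0^{\theta_7}(v'^2-nv^2)\,d\theta
=\int_0^{\theta_7}\Big(v'-\frac{z'}zv\Big)^2d\theta+\frac{z'(\theta_7)}{z(\theta_7)}\,v(\theta_7)^2\ge0 .$$
The equation for $y$ gives
$$\int_0^{\theta_7}\Big[\frac{\bar p'^2-n\bar p^2}{40}-2ab\,\bar p\Big]d\theta
=\int_0^{\theta_7}\Big[\frac{v'^2-nv^2}{40}+a^2b\,y\Big]d\theta .$$
Propositions \ref{neg} and \ref{one}, with \eqref{by}, now yield $0\ge a^2+\delta\int\bar p^2d\theta$. So $a=0$ and $\bar p=0$.

Lemmas \ref{polar} and \ref{ray} then give
$$0\ge\int_0^{\theta_7}\big(\Sigma+\nu\min(W,0)\big)D^2\,d\theta,$$
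where the coefficient of $D^2$ is positive. Thus $p$ is constant on each ray, and equals $\bar p=0$. Hence $\psi=0$, a contradiction.

So $\dim\cV\le2$. By Lemma \ref{first}, $\cV$ is spanned by the constants and one eigenfunction with eigenvalue in $(0,1)$.
\end{proof}

\section{Proof of Theorem A}\label{s6}

\begin{Theorem}\label{detail}
Let $(g,f)$ be the Wang-Zhu soliton. The operator $L$ is injective on the $\cG$-invariant tensors in $\ker\dv_f$. For all $\ep$ near $0$ there is a smooth $\cG$-invariant pair on $M$ satisfying $\cE=0$ and $\cK=0$, and these pairs converge smoothly to $(g,f)$ as $\ep\to0$.
\end{Theorem}

\begin{proof}
The first assertion follows from Propositions \ref{reduce} and \ref{gap}. In what follows, $\Pi$, $\dv_f$ and all norms refer to the soliton, and all tensors are $\cG$-invariant. For $h$ and $\phi$ of class $C^{3,1/2}$, with $\dv_fh=0$, consider the map
$$(\ep,h,\phi)\longmapsto(\Pi\,\cE,\ \tr\cE+\cK),$$
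where $\cE$, $\cK$ and the trace are evaluated at $(g+h,f+\phi)$. It is smooth near the origin. Its values are pairs of class $C^{1,1/2}$ whose first component lies in $\ker\dv_f$.

Its derivative in $(h,\phi)$ at the origin is given by \eqref{lin}. The operator $L$ is elliptic, self-adjoint and commutes with $\Pi$, so its injectivity on $\ker\dv_f$ makes it invertible there. By Bochner's formula the nonzero eigenvalues of $-\Delta^-$ exceed $1/2$, so $2\Delta^-+1$ is invertible too. The implicit function theorem provides zeros $(h_\ep,\phi_\ep)$ which tend to zero with $\ep$.

For these pairs $\Pi\,\cE=0$, so $\cE=\mathcal L_Xg$ for a vector field $X$ orthogonal to the Killing fields. The Schauder estimate for the elliptic operator $X\mapsto\dv_f\mathcal L_Xg$ gives
$$\|\cE\|_{C^{1,1/2}}\le\mathrm{const}\cdot\|\dv_f\cE\|_{C^{0,1/2}} .$$
On the other hand $\cK=-\tr\cE$, and identity \eqref{bianchi} for the perturbed pair shows that
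$$\|\dv_f\cE\|_{C^{0,1/2}}\le o(1)\,\|\cE\|_{C^{1,1/2}}\qquad\text{as }\ep\to0 .$$
Hence $\cE=0$ and $\cK=0$ for small $\ep$.

Finally, $(h_\ep,\phi_\ep)$ solves the quasilinear system $\cE-\operatorname{sym}\nabla(\dv_fh)=0$, $\cK=0$. At the origin its principal part is
$$(h,\phi)\longmapsto\big(-\tfrac12\Delta h+\nabla d(\phi-\tfrac12\tr h),\ \Delta\phi\big),$$
which is elliptic. Schauder estimates therefore give smoothness, and convergence in every $C^j$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{detail} with $\ep=1/m$. The equation $\cE=0$ is \eqref{qe}. For large $m$ the function $f_m$ is nonconstant, as it converges to $-ct$. With $w=e^{-f_m/m}$, the two equations read
$$\Ric-\frac mw\,\nabla dw=\frac12\,g_m,\qquad
w\Delta w+(m-1)|dw|^2+\frac{w^2}2=\frac12 .$$
These are the conditions for $g_m+w^2g_B$ to be Einstein with constant $1/2$ when $g_B$ has Einstein constant $1/2$; see \cite[Corollary 9.107]{be}.
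\end{proof}

\end{document}
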